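\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\begin{document}
\title{Near-optimal link directions for synchronization in complex networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how to direct the links of a given unweighted network so as to maximize the eigenratio $R=\lambda_2^r/\lambda_N^r$. The residual edge-betweenness gradient (REBG) method was designed to avoid synchronization failure ($R=0$), but we find a 24-node network on which it fails for every value of its parameter. We introduce the connected residual degree gradient (CRDG) method, which gives $R\ge 1/(d+1)$ on every connected network of core number $d$. No loop-free assignment exceeds $1/d$. We then compare CRDG with all assignments, including those with loops. On large random exponential and scale-free networks ($k_{\min}=2$, $\gamma>3$) it is within a factor two of the optimum, and below the 3-core threshold it attains the asymptotic optimum $R=1/2$. Improving its guarantee by any fixed amount is NP-hard. On every sparse network it is optimal up to a constant factor once the input gain of one node is subject to a fixed tolerance.
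\end{abstract}

\maketitle

Networks of coupled oscillators are found throughout nature and technology, and their ability to synchronize depends strongly on the coupling structure~\cite{Arenas}. Much effort has gone into improving this ability. Link weights have been chosen from the degree, the betweenness or the age of nodes~\cite{weights}. When weights are free and may vanish, a directed spanning tree is already optimal~\cite{NM06}. When the links themselves are free, one can look for the least spread of eigenvalues at a given number of links~\cite{NM10,LUL}, or modify the network according to a centrality score~\cite{ZLZ}.

The problem is harder when every link must be kept at unit weight and only its direction can be chosen. For this setting Son \emph{et al.} proposed the residual degree gradient (RDG) method~\cite{Son}. Zeng \emph{et al.} observed that RDG can destroy synchronization altogether, and proposed the residual edge-betweenness gradient (REBG) method, which did not fail in their simulations~\cite{Zeng}. To our knowledge, no method for this problem has been proved to be close to the optimum. In graph theory, orientations with small in-degrees are well studied~\cite{MB,Borradaile}, and acyclic orientation under general degree bounds is NP-complete~\cite{KP}. These results do not bound the eigenratio when directed loops are present.

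In this paper we first show that REBG can fail too. We then give a method that never fails and whose $1/R$ is within one unit of the best loop-free value on every network. The method is a simple modification of RDG and of the smallest-last ordering~\cite{MB}. Most of the work lies in the converse bounds, which hold for all assignments. They determine the optimum on the random ensembles featured in Ref.~\cite{Zeng} and show that our guarantee cannot be improved in polynomial time unless ${\rm P}={\rm NP}$. All results are analytical.

Consider a connected simple network with $N\ge2$ nodes and $M$ links. An \emph{assignment} gives each link one direction, which is the case $\alpha=1$ of Refs.~\cite{Son,Zeng}. We set $A_{ij}=1$ if a link points from $j$ to $i$, and call this link an \emph{input} of $i$. The Laplacian is $L=K-A$, where $K$ is the diagonal matrix of the in-degrees $k_i^{\rm in}$. Its eigenvalues are ordered by their real parts, $0=\lambda_1^r\le\dots\le\lambda_N^r$. Following the master stability approach~\cite{PC,Zeng}, we measure synchronizability by $R=\lambda_2^r/\lambda_N^r$. One has $R>0$ exactly when a single strongly connected component receives no input from outside~\cite{AC}. We call this component the \emph{root}; every node is reachable from it. A \emph{loop} is a directed cycle, and $\Delta$ is the largest in-degree. The \emph{core number} $d$, or degeneracy, is the largest minimum degree of a subgraph.

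Two elementary bounds will be needed. First, every assignment satisfies
\begin{equation}
\lambda_2^r\le b,\qquad b=\begin{cases}1&\text{if there is a bridge},\\ M/(N-1)&\text{otherwise}.\end{cases}
\label{b}
\end{equation}
The second case follows from ${\rm tr}\,L=M$. A bridge makes $L$ block triangular. The upstream block has the eigenvalue $0$. The downstream block has row sums at most $1$, so by the Perron--Frobenius theorem it has a real eigenvalue at most $1$.

Second, without loops $L$ is triangular in a topological order, and its eigenvalues are the in-degrees. If $R>0$, the second node in this order has exactly one input. Moreover, the last node of a subgraph of minimum degree $d$ has at least $d$ inputs. Hence
\begin{equation}
R=1/\Delta\le 1/d\qquad\text{(loop-free, $R>0$)}.
\label{acyc}
\end{equation}

We now recall the REBG rule. Links without a direction are called residual. Node $i$ has the score $s_i=\sum_j l_{ij}^\theta$, where the sum runs over its residual links and $l_{ij}$ is the edge betweenness in the original network. The unselected node of lowest score is selected, and up to $\lceil\langle k\rangle/2\rceil$ of its residual links become its inputs. The choice $\theta=0$ is RDG.

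To see this rule fail, take two 4-cliques $\{a_i\}$ and $\{b_j\}$, and join each pair $a_i,b_j$ through its own node $c_{ij}$. Then $N=24$, $M=44$ and $\lceil\langle k\rangle/2\rceil=2$. A link $a_ia_{i'}$ carries the shortest path between its ends, 8 shortest paths of type $a$--$c$, and half of the shortest paths of 12 pairs of type $c$--$c$. Its betweenness is $15$. A link $a_ic_{ij}$ carries 4 paths of type $a$--$c$, one of type $a$--$b$, 3 of type $c$--$c$, and half of those of 9 further $c$--$c$ pairs. Its betweenness is $12.5$. Thus each $c_{ij}$ has score $2\cdot12.5^\theta$, while clique nodes keep a score of at least $3\cdot15^\theta$ as long as only nodes $c_{ij}$ are selected. For every $\theta\ge0$, all sixteen $c_{ij}$ are selected first and become sinks. Neither clique receives an input from outside, so $R=0$.

The cause is that a node can become a cut-vertex during the process without having a high betweenness at the start. We therefore introduce the \emph{connected residual degree gradient} (CRDG) method:
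\begin{quote}
Among the nodes whose removal leaves the residual network connected, select one of smallest residual degree. Make all its residual links inputs and remove it. Repeat until one node is left.
\end{quote}
There is no parameter to tune. Cut-vertices are found by one depth-first search per step, so the time is $O(NM)$, as for the standard computation of betweenness.

\textbf{Theorem 1.} \emph{On every connected network, CRDG gives a loop-free assignment with $R=1/d$ or $R=1/(d+1)$. On trees it gives $R=1$.}

\emph{Proof.} Links point from nodes removed later to nodes removed earlier, so there is no loop. Each removed node has an input because the residual network is connected. Hence $R=1/\Delta$.

At any step, take an end block $B$ of the residual network and let $x$ be its cut-vertex. If there is no cut-vertex, let $B$ be the whole residual network and $x$ any node. Every node of $B-x$ can be selected and has all its residual neighbors in $B$. One of them has at most $d$ neighbors in $B-x$, hence residual degree at most $d+1$. So $\Delta\le d+1$, and Eq.~(\ref{acyc}) gives $\Delta\ge d$. On a tree only leaves are selected. $\square$

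The proof also shows what is needed for a large in-degree. If CRDG gives $\Delta>j\ge2$, then at some step all nodes of $B-x$ have degree above $j$, and $B$ is biconnected. So the network contains a \emph{$j$-obstacle}: a subgraph in which one node has degree at least $2$ and all others have degree at least $j+1$.

In the 24-node example, CRDG removes fifteen of the $c_{ij}$ and must keep the last one for the time being. From then on only cut-vertices have degree above $3$, so $R=1/3=1/d$.

The guarantee $R\ge1/(d+1)$ can also be obtained in time $O(M+N\log N)$. Rank the nodes so that each has at most $d$ neighbors of higher rank~\cite{MB}. Grow a connected set by always adding the adjacent node of highest rank, and direct links from earlier to later nodes. Once a node is adjacent to the set, only nodes of higher rank are added before it. It therefore has at most $d+1$ inputs.

We next ask whether loops can do better, beginning with random networks. Degrees are drawn independently from $P(k)$, $k\ge2$, subject to an even sum. We assume $0<P(2)<1$ and $\langle k^{2+\eta}\rangle<\infty$ for some $0<\eta\le1$. Stubs are paired at random, and the result is conditioned to be simple and connected. This covers $P(k)\sim e^{-\beta k}$ for all $\beta>0$ and $P(k)\sim k^{-\gamma}$ for all $\gamma>3$.

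Let $\hat k$ be the excess degree, equal to $k-1$ with probability $kP(k)/\langle k\rangle$, and put
\begin{equation}
\phi_j(p)=\Pr[{\rm Bin}(\hat k,p)\ge j-1].
\end{equation}
Let $d_\infty$ be the largest $j\ge2$ for which $\phi_j$ has a fixed point in $(0,1]$. This is the usual criterion for a $j$-core~\cite{cores}. The number $d_\infty$ exists because $\phi_2(1)=1$ and $\phi_j(p)\le p\langle\hat k\rangle/(j-1)$. Below, ``whp'' means with probability tending to one as $N\to\infty$.

\textbf{Theorem 2.} \emph{Fix $\epsilon>0$. Whp, CRDG gives $R\ge1/d_\infty$, and every assignment, with or without loops, has}
\begin{equation}
R\le\frac{1}{\max\{2,\lceil d_\infty/2\rceil\}}+\epsilon .
\label{upper}
\end{equation}

CRDG is thus asymptotically within a factor two of the optimum. When $d_\infty=2$, the optimum tends to $1/2$ and CRDG gives exactly $1/2$. By Markov's inequality, $\phi_3(p)\le p\sum_{k\ge3}k(k-1)P(k)/(2\langle k\rangle)$, so $d_\infty=2$ whenever
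\begin{equation}
\sum_{k\ge4}k(k-3)\frac{P(k)}{P(2)}<4 .
\end{equation}
The sum is about $1.75$ at $\beta=1$ and $2.62$ at $\gamma=4$, and it decreases with $\beta$ and $\gamma$. Optimality therefore holds for all $\beta\ge1$ and $\gamma\ge4$. This includes the ensembles $\beta=1$ and $\gamma=5$ of Ref.~\cite{Zeng}.

The difficulty in Eq.~(\ref{upper}) is that $L$ is not normal, so its diagonal gives no direct bound on its extreme eigenvalues. Spectra of randomly directed tree-like networks are known~\cite{Neri}, but here the directions are chosen with full knowledge of the network. We use the following lemma. Its hypothesis is the tangle-free condition of random graph theory~\cite{Bordenave}.

\textbf{Lemma.} \emph{Consider connected networks with $N\to\infty$ in which, for a fixed $c>0$, every connected subgraph with at most $c\ln N$ links has at most one cycle. Take arbitrary assignments. If the fraction of nodes of in-degree $q$ stays bounded away from zero, then $\limsup\lambda_2^r\le q\le\liminf\lambda_N^r$.}

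\emph{Proof.} In a connected graph with at most one cycle, at most two directed walks of a given length join two given nodes. Indeed, if there is no loop, such walks are paths. If the cycle is a loop, a walk is determined by its number of turns. Put $\ell=\lfloor(c/3)\ln N\rfloor$. Three walks of length $\ell$ with the same ends lie in a connected subgraph with at most $c\ln N$ links. So all entries of $A^\ell$ are at most $2$, and the spectral radius of $A$ is at most $(2N)^{1/\ell}\le\rho$ for a constant $\rho$. In particular ${\rm tr}A^n\le N\rho^n$.

For fixed $n$ and large $N$, cycles of length at most $n$ are at mutual distance at least $c\ln N-2n$. Since the network is connected, there are $O(N/\ln N)$ of them. A closed directed walk of length $n$ winds around one of these cycles, so ${\rm tr}A^n=o(N)$.

Write $z-L=(z-K)(1+W)$ with $W=(z-K)^{-1}A$, and note that $|W_{ij}|\le A_{ij}/|{\rm Im}\,z|$. Hence $L$ has no eigenvalue with $|{\rm Im}\,z|>\rho$. In that region, dominated convergence gives
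\begin{equation}
\frac1N\ln\frac{\det(z-L)}{\det(z-K)}=-\sum_{n\ge1}\frac{{\rm tr}(-W)^n}{nN}\to0
\end{equation}
locally uniformly. Differentiating, we find that
\[
g_N=\frac1N\sum_{i\ge2}\frac1{z-\lambda_i},\qquad h_N=\frac1N\sum_i\frac1{z-k_i^{\rm in}}
\]
satisfy $g_N-h_N\to0$ there. Along a subsequence, the fraction of nodes of each in-degree $k$ converges to some $\sigma_k$. Then $h_N\to h=\sum_k\sigma_k/(z-k)$, which has a pole at $q$.

Suppose that $\lambda_N^r\le q-\delta$ along this subsequence, with $\delta>0$. The functions $g_N$ are then analytic and locally bounded on the connected domain $\{{\rm Im}\,z>\rho\}\cup\{{\rm Re}\,z>q-\delta\}$. By Montel's theorem a further subsequence has an analytic limit. This limit equals $h$ for ${\rm Im}\,z>\rho$, so it continues $h$ analytically through $q$, a contradiction. If $\lambda_2^r\ge q+\delta$, the same argument applies with the half-plane ${\rm Re}\,z<q+\delta$. $\square$

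\emph{Proof of Theorem 2.} The pairing is simple and connected with probability bounded away from zero~\cite{FH}. It is therefore enough to establish the structural properties below for the unconditioned pairing. Whp $\sum_ik_i^{2+\eta}=O(N)$, so $k_{\max}^2=O(N^{2/(2+\eta)})$; we fix such degrees. Since $2M\ge2N$, any $m\le N/2$ given pairs of stubs are all joined with probability at most $N^{-m}$. We write $C$ for constants.

(i) \emph{The Lemma applies.} A connected subgraph with two cycles contains one with $m$ links and $m-1$ nodes whose degrees are all $2$, except for two of degree $3$ or one of degree $4$. There are $O(m^2)$ such shapes. Each can be placed on the stubs in at most $k_{\max}^2(\sum_ik_i^2)^{m-1}$ ways. The expected number with $m\le c\ln N$ is at most $\sum_m m^2C^mk_{\max}^2/N$, which tends to zero for small $c$.

(ii) \emph{For some $\delta>0$, whp no $2$-obstacle has fewer than $\delta N$ nodes.} In an obstacle with $s\ge4$ nodes, mark two links at the exceptional node and three at every other node. This marks $m\le3s$ links. A given set of $2m$ stubs is paired within itself with probability at most $(2m/N)^m\le y^{2m}$, where $y=\sqrt{6s/N}$. So we give each stub the weight $y$ and sum the product of weights over the possible stub sets.

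Call an \emph{item} either a set of at least three stubs of one node with $k_iy\le1$, or a single stub of a node with $k_iy>1$. The total weight of all items is
\[
w\le\sum_i(k_iy)^{2+\eta}\le Csy^\eta .
\]
The marked stubs consist of at least $s-1$ distinct items and possibly two stubs of the exceptional node. The latter contribute a factor at most $1+y^2\sum_ik_i^2\le Cs$. The probability of an obstacle with $s$ nodes is thus at most
\[
Cs\sum_{n\ge s-1}\frac{w^n}{n!}\le s\,[C'(s/N)^{\eta/2}]^{s-1}.
\]
For small $\delta$, the sum over $4\le s\le\delta N$ tends to zero.

(iii) \emph{Lower bound.} Let $V_t$ be the set left after $t$ rounds of deleting all nodes with fewer than $j$ remaining neighbors. The frequencies of neighborhoods of fixed radius converge in probability to those of the branching process with root degree $k$ and offspring $\hat k$~\cite{vdH}. Hence~\cite{cores}
\[
|V_t|/N\to f_t=\Pr[{\rm Bin}(k,p_{t-1})\ge j],
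\]
where $p_0=1$ and $p_t=\phi_j(p_{t-1})$ decreases to the largest fixed point of $\phi_j$.

Take $j=d_\infty+1$. Then $f_t\to0$, and we fix $t$ with $f_t<\delta/2$. In a $d_\infty$-obstacle, all nodes at distance more than $t$ from the exceptional node belong to $V_t$. By the Cauchy--Schwarz inequality, any $s$ nodes have $O(\sqrt{sN})$ neighbors, so every ball of radius $t$ has $o(N)$ nodes. The obstacle would have fewer than $\delta N$ nodes, contrary to (ii). Hence whp CRDG gives $\Delta\le d_\infty$.

(iv) \emph{Upper bound.} Take any sequence of assignments with $R>0$. By the local convergence just used, a positive fraction of links join two nodes of degree $2$. The tail of such a link has in-degree at most $1$, and at most one node has in-degree $0$. The Lemma with $q=1$ gives $\lambda_2^r\le1+o(1)$.

Now suppose that a set containing a positive fraction of the nodes has mean in-degree above an integer $q-1$ by a fixed margin. Since $\sum_ik_i^2=O(N)$, very large in-degrees contribute little to this mean. So every subsequence has a further one along which some fixed in-degree $\ge q$ has positive frequency. The Lemma then gives $\lambda_N^r\ge q-o(1)$.

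This applies to the whole network with $q=2$, because $\langle k\rangle/2>1$. It also applies to $V_t$ with $j=d_\infty$, $q=\lceil d_\infty/2\rceil$ and $t$ large. Indeed, $f_t$ now has a positive limit, and each node of $V_{t+1}$ has at least $d_\infty$ neighbors in $V_t$. The mean in-degree in $V_t$ is therefore at least $(d_\infty/2)f_{t+1}/f_t-o(1)$, which approaches $d_\infty/2\ge q-1/2$. This proves Eq.~(\ref{upper}). $\square$

We further ask whether the unit lost in Theorem 1 can be recovered, either by loops or by a better algorithm. Bipartite networks settle both questions.

\textbf{Theorem 3.} \emph{(a) On a bipartite network with a bridge, every assignment has $R\le1/d$. (b) For each $d\ge2$ there is such a network whose optimum is exactly $1/(d+1)$. (c) Fix $d\ge2$ and $0<\epsilon<1$. Among such networks of core number $d$, it is NP-hard to distinguish those having a loop-free assignment with $R=1/d$ from those on which every assignment has $R<1/(d+1-\epsilon)$.}

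\emph{Proof.} (a) Changing the sign of the coordinates on one side turns $L$ into the nonnegative matrix $K+A$, so $\lambda_N^r$ is its Perron root. This root is at least the smallest column sum of any principal submatrix. For every set $U$ of nodes we obtain
\begin{equation}
\lambda_N^r\ge\min_{i\in U}\,[\,k_U(i)+e_U(i)\,],
\label{col}
\end{equation}
where $k_U(i)$ counts the neighbors of $i$ in $U$ and $e_U(i)$ its inputs from outside $U$. A subgraph of minimum degree $d$ gives $\lambda_N^r\ge d$, and Eq.~(\ref{b}) gives $\lambda_2^r\le1$.

(b) We build a bipartite graph $Y$ that acts as a diode. Take $d$ copies of $K_{d+1,d+1}$, each with one link $vv'$ deleted. Merge the $d$ nodes $v$ into one, the \emph{entry}. Add an \emph{exit} linked to the $d$ nodes $v'$. The exit has degree $d$, and all other degrees are at least $d+1$. By Eq.~(\ref{col}),
\begin{quote}
$(*)$ if the exit of a copy of $Y$ has an input from outside that copy, then $\lambda_N^r\ge d+1$.
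\end{quote}
The \emph{standard order} of $Y$ lists the entry, its neighbors, the other nodes on the entry's side of each copy, the nodes $v'$, and the exit. Each node after the entry has between $1$ and $d$ earlier neighbors. Since $Y$ contains $K_{d,d}$, its core number is $d$.

Link the exits of two copies of $Y$ to one new node. The core number is still $d$. If both new links point to the new node, then $R=0$. Otherwise $(*)$ and Eq.~(\ref{b}) give $R\le1/(d+1)$. CRDG attains this value.

(c) Given a 3-SAT formula with $m$ clauses, we construct a network whose nodes are colored even and odd. Entries and exits are even.

\begin{enumerate}
\item Take a copy $Y_0$ of $Y$ and replace its exit by $d$ twins, each linked to all nodes $v'$. These are the even \emph{hubs}. Add $d$ odd hubs, each linked to all even hubs. To \emph{feed} a node $n$ times means to link it to $n$ hubs of the opposite color. Add a leaf that is fed once, so that there is a bridge.
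\item For each literal $\xi$, add an even node $u_\xi$, fed once.
\item For clause $j$, add a copy $Y_j$ of $Y$. For each literal $\xi$ of the clause, add an odd \emph{connector} linked to $u_\xi$ and to the entry of $Y_j$.
\item Add a path $z_1,\dots,z_T$, with $T>2m$ even and $z_t$ colored by the parity of $t$. Link the exit of $Y_j$ to $z_{2j-1}$. Feed each $z_t$ so that its links to $z_{t-1}$, to an exit of some $Y_j$ and to hubs number $d$ in total.
\item For each variable $x$, add an odd node $w_x$ linked to $z_T$, $u_x$ and $u_{\bar x}$, and feed it $d-2$ times.
\end{enumerate}

We choose $T-2m$ to be a constant with
\begin{equation}
(1-\epsilon)^{T-2m}(d+1)^{|Y|+3}<1 .
\label{T}
\end{equation}
The network is bipartite and has polynomial size. Its core number is $d$, since no node has more than $d$ earlier neighbors in the order: $Y_0$, odd hubs, leaf, the $Y_j$, the path, the $w_x$, the $u_\xi$, connectors. Copies of $Y$ are always listed in standard order.

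Suppose the formula has a satisfying truth assignment. List first $Y_0$, the odd hubs and the leaf. Continue with the $u_\xi$ of the true literals, one connector of a true literal for each clause, the $Y_j$, the path and the $w_x$. End with the $u_\xi$ of the false literals and the remaining connectors. Every node but the first has between $1$ and $d$ earlier neighbors. Directing all links forward gives $R=1/d$.

Conversely, suppose some assignment has $R\ge1/(d+1-\epsilon)$. By Eq.~(\ref{b}), $\lambda_N^r\le d+1-\epsilon$. Equation~(\ref{col}) with $U$ a single node shows that all in-degrees are at most $d$. By $(*)$, applied to each twin separately and to each $Y_j$, all outside links of exits point outward. So $Y_0$ has no input and contains the root. Each odd hub already has $d$ inputs, so all feeding links point away from the hubs.

By induction each $z_t$ has exactly $d$ inputs, the path points forward, and $z_T$ points to every $w_x$. Each $w_x$ then has $d-1$ inputs, so it points to at least one of $u_x$ and $u_{\bar x}$. Call a literal \emph{blocked} if $w_x$ points to its node.

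A directed path from the root to the exit of $Y_j$ can enter $Y_j$ only at the entry. It arrives there through a connector from some $u_\xi$, where $\xi$ belongs to clause $j$. If $\xi$ were blocked, there would be a loop running from $u_\xi$ through the connector, $Y_j$, the nodes $z_{2j-1},\dots,z_T$ and $w_x$ back to $u_\xi$. Keep in $K+A$ only the diagonal entries and links of this loop. The Perron root $\mu$ of the resulting matrix satisfies $\mu\le\lambda_N^r\le d+1-\epsilon$ and
\[
\prod_{i\in{\rm loop}}(\mu-k_i^{\rm in})=1,
\]
with all factors positive. The path nodes give at least $T-2m$ factors, each at most $1-\epsilon$. There are at most $|Y|+3$ other factors, each at most $d+1$. This contradicts Eq.~(\ref{T}).

Every clause therefore contains an unblocked literal. Since $x$ and $\bar x$ are never both unblocked, the formula is satisfiable. $\square$

CRDG always reaches at least $2/3$ of the best loop-free $R$. On bipartite networks with a bridge it reaches $2/3$ of the unrestricted optimum. Theorem 3(c) with $d=2$ shows that $2/3$ is the exact approximation threshold for both problems, unless ${\rm P}={\rm NP}$.

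Finally, we consider arbitrary networks, which may be highly clustered. Here we compare assignments under a mild requirement of robustness. Let $R(g)$ be the eigenratio after the inputs of one node are multiplied by a gain $g$, with $|g-1|\le\epsilon\le1/2$. For CRDG the Laplacian remains triangular, so $R(g)\ge1/[3(d+1)]$ for every node and every such gain. The converse uses conformal mapping, as in the gain margin problem of control theory~\cite{Tannenbaum}.

\textbf{Theorem 4.} \emph{Let $0<\epsilon\le1/2$ and $n=\lceil\log_2(2/\epsilon)\rceil$. For every network and every assignment, there are a node and a gain with $|g-1|\le\epsilon$ such that}
\begin{equation}
R(g)\le 2^{12}\,n^4\,b/d .
\end{equation}

\emph{Proof.} Choose a node $i$ of in-degree $\Delta$. Averaging over a subgraph of minimum degree $d$ shows that $\Delta\ge d/2$. Let $L_g$ be $L$ with row $i$ multiplied by $g$, and let $\Lambda$ be the maximum of $\lambda_N^r(L_g)$ over $|g-1|\le\epsilon$. By Gershgorin's theorem, all eigenvalues of these matrices satisfy $|\lambda-2\Delta|\le2\Delta$. Thus $|\lambda|^2\le4\Delta\Lambda\equiv r^2$. Since the perturbation has rank one,
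\[
\det(z-L_g)=\det(z-L)\,[1-(g-1)F(z)],
\]
where $F(z)=[L(z-L)^{-1}]_{ii}=\Delta/z+O(z^{-2})$.

The function $f(u)=F(r/u)$ is analytic in the unit disk, with $f(0)=0$ and $f'(0)=\Delta/r$. No $L_g$ has an eigenvalue with $|z|>r$, so $\epsilon f$ omits the rays $(-\infty,-1]$ and $[1,\infty)$. The map $2u/(1+u^2)$ takes the disk conformally onto the complement of these rays. The Schwarz lemma then gives $|f|\le2/\epsilon$ for $|u|\le1/2$. By Cauchy's estimates, the Taylor polynomial of $f$ of degree $n$ differs from $f$ by at most $(2/\epsilon)2^{-n}\le1$ for $|u|\le1/4$.

For $s>0$ the matrix $s(s+L)^{-1}$ is stochastic, so $F(-s)=s[(s+L)^{-1}]_{ii}-1$ lies in $[-1,0]$. The Taylor polynomial is therefore bounded by $2$ on $[-1/4,0]$. Markov's inequality for polynomials states that a polynomial of degree $n$ bounded by $H$ on an interval of length $a$ has derivative at most $2n^2H/a$ there. Hence $\Delta/r\le16n^2$, that is, $\Lambda\ge\Delta/(2^{10}n^4)\ge d/(2^{11}n^4)$. The proof of Eq.~(\ref{b}) gives $\lambda_2^r(L_g)\le2b$ for every admissible $g$. The gain attaining $\Lambda$ yields the claim. $\square$

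For a fixed tolerance, CRDG is thus optimal up to a constant factor on all networks of bounded mean degree, and on all networks with a bridge. The constant is large, and we have not tried to reduce it. Even a tolerance as small as an inverse power of $N$ costs only a factor $O(\ln^4N)$.

In summary, keeping the residual network connected removes synchronization failure on every network and brings $1/R$ within one unit of the loop-free optimum. The guarantee is tight and is NP-hard to improve, even with loops. On random networks below the 3-core threshold, no assignment of directions does asymptotically better. Some questions remain open. We have not closed the factor two above that threshold, and we do not know whether the gain tolerance in Theorem 4 can be dropped. On dense networks loops can help greatly. A balanced assignment on a complete graph with odd $N$ has $R=1$, since $L+L^{T}$ acts as $N$ on vectors of zero sum, whereas loop-free assignments give $1/(N-1)$. Also, $R$ describes linear stability only, and we make no claim about the length of transients.

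\end{document}
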